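\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{tab}[equation]{Table}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Zh}{\widehat{\mathbb Z}_2}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[A divisibility criterion for vector fields]
{A divisibility criterion for vector fields on $RP^m\times RP^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Davis derived upper bounds for the span of a product of two real projective spaces from the Brown--Peterson homology of $(\Z/2)^3$. We replace that computation by a short divisibility criterion for sums of binomial coefficients. It gives all of his bounds apart from some exceptional cases, in which ours are larger by 2 or 8. The original argument has a gap in those cases, and we give an example in which its obstruction is zero.
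\end{abstract}
\maketitle

\section{Introduction}\label{intro}

For a smooth manifold $X$, let $\spn(X)$ be the largest number of everywhere independent vector fields that $X$ carries. We write $P^n$ for real projective space and $\nu$ for the 2-adic valuation. By Adams' theorem \cite{Ad} and the Hurwitz--Radon construction, $\spn(P^n)$ equals $V(n)=8a+2^b-1$, where $\nu(n+1)=4a+b$ and $0\le b\le3$. Thus
\begin{equation}\label{low}
\spn(P^m\times P^n)\ge V(m)+V(n).
\end{equation}
When $m+1$ and $n+1$ are highly 2-divisible, the best upper bounds known to us are those of Davis \cite[Theorem 1.4]{D}; see also the survey \cite{Sa}. We prove them in the following form.

\begin{thm}\label{bnd}
Let $r=\nu(M)\ge4$ and $t=\nu(N)\le r$. Suppose that $e\ge1$ or $(r,t,e,k)=(4,1,0,0)$, and that one of the following rows applies.
$$\begin{array}{c|l|l|l}
&\qquad r+t&\qquad\text{conditions}&\qquad U\\ \hline
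{\rm(i)}&2^e+2e+2&t>e&14\cdot2^e-4\\
{\rm(ii)}&2^e+2e+3&t>e+1&18\cdot2^e-4\\
{\rm(iii)}&2^e+2e+4+k&t>e,\ \ 0\le k<2^e-2&20\cdot2^e+8k+6\\
{\rm(iv)}&2^e+2e+4+k&t>e,\ \ k=2^e-2,\,2^e-1&24\cdot2^e+4k-2
\end{array}$$
Call a case {\bf exceptional} if it falls under {\rm(iii)} and
$$(t\ge e+2\text{ and }k\ge2^e-5)\qquad\text{or}\qquad(t=e+2\text{ and }k=2^e-6).$$
In every case which is not exceptional,
$$\spn(P^{2M-1}\times P^{2N-1})\le U.$$
In an exceptional case, the span is at most $U+8$ if $t=e+2$ and $k$ is even, and at most $U+2$ otherwise.
\end{thm}

Davis asserts the bound $U$ with no exceptions. So Theorem \ref{bnd} falls short of his statement, for at most four values of $k$ for each $e$. However, his argument for (iii) passes over a term which is present when $t\ge e+2$, and which can cancel the terms he considers. Proposition \ref{zero} shows that his obstruction is in fact zero when $r+t=13$ and $t\ge4$. We do not know whether the bound $U$ is true in the exceptional cases.

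All of the topology in our proof is contained in the next result. Put
$$u=x(1-x),\qquad v=y(1-y),\qquad\delta=uv(u-v).$$
For $g\in\Z[x,y]$, let $\deg g$ be its total degree in $x$ and $y$, and let $\la g\ra$ be the coefficient of $x^{M-1}y^{N-1}$ in $g\cdot(1-x)^M(1-y)^N$.

\begin{thm}\label{crit}
If $\delta^n$ divides $g$ and $2^{n+1}$ does not divide $\la g\ra$, then
$$\spn(P^{2M-1}\times P^{2N-1})\le2(\deg g+n+1).$$
\end{thm}

As in \cite{As}, \cite{SW} and \cite{D}, the obstruction is a cobordism Euler class. Davis studies it in a filtered submodule of $BP\la3\ra_*(P^\infty\wedge P^\infty\wedge P^\infty)$, relying on the injectivity and basis theorems of Johnson, Wilson and Yan \cite{JWY}. We need neither those theorems nor a filtration. We map the Euler class to a power series ring with the single relation $2=\Delta$, where $\Delta$ is a product of seven linear forms, and then sum a geometric series.

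This ring is Drinfeld's ring of level structures \cite[\S4]{Dr}, and our construction of it adapts his. Modulo higher filtration, the relation is known from \cite[2.7]{JWY} and \cite[2.5]{D}; its connection with the Dickson invariants is explained in \cite{D18}. What we add is a change of coordinate which makes the relation exact. For a single projective space, a criterion involving one binomial coefficient is due to Davis \cite{D84}.

Section \ref{pfs} contains the proofs of both theorems. Section \ref{nums} compares the bounds with earlier ones and gives the vanishing example.

\section{Proofs}\label{pfs}

We first prove Theorem \ref{crit}. For a formal group law $G$, write $+_G$ and $-_G$ for formal sum and difference, and $[2](T)=T+_GT$. Recall that $T-_GT'$ is a unit multiple of $T-T'$. The first step is standard.

\begin{prop}\label{euler}
If $\spn(P^{2M-1}\times P^{2N-1})\ge2s-3$, then $(z-x)^M(z-y)^N$ is zero in
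\begin{equation}\label{ring}
MU^*[x,y,z]/\bigl(x^M,y^N,z^s,[2](x),[2](y),[2](z)\bigr).
\end{equation}
\end{prop}

\begin{proof}
Let $\xi_1,\xi_2,\xi_3$ be the Hopf bundles on $Y=P^{2M-2}\times P^{2N-2}\times P^{2s-2}$, and let $x,y,z\in MU^2(Y)$ be the Euler classes of their complexifications $\lambda_1,\lambda_2,\lambda_3$. Adding two trivial lines to the tangent bundle of $P^{2M-1}\times P^{2N-1}$ gives $2M\xi_1\oplus2N\xi_2$, so this bundle has $2s-1$ independent sections. Since $(2s-1)\xi_3$ has a nowhere zero section, so does $(2M\xi_1\oplus2N\xi_2)\otimes\xi_3$. The latter underlies the complex bundle $(M\lambda_1^*\oplus N\lambda_2^*)\otimes\lambda_3$. Its Euler class, a unit multiple of $(z-x)^M(z-y)^N$, is therefore zero in $MU^*(Y)$.

It remains to see that (\ref{ring}) injects into $MU^*(Y)$. For $P=P^{2n-2}$ we have $MU^*(P)=MU^*[x]/(x^n,[2](x))$. The map $P\to CP^{n-1}$ is onto in integral cohomology, so its cofiber has free cohomology in even degrees. This cofibration realizes a free resolution of $MU^*(P)$, and gives for each finite complex $X$ the K\"unneth sequence (cf.\ \cite{La})
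$$0\to MU^*X\otimes_{MU^*}MU^*P\to MU^*(X\times P)\to\Tor_1^{MU^*}(MU^*X,MU^*P)\to0,$$
in which the map to $\Tor$ has degree 1. Hence $MU^*(P^{2M-2})\otimes_{MU^*}MU^*(P^{2N-2})$ is the even part of $MU^*(P^{2M-2}\times P^{2N-2})$, and so is a direct summand. A second use of the sequence gives the injectivity.
\end{proof}

Let $\Zh$ denote the 2-adic integers, and let
$$\Delta(x,y,z)=xy(x-y)z(z-x)(z-y)(z-x-y),$$
so that $\Delta(x,y,1)=\delta$.

\begin{prop}\label{fgl}
There is a formal group law over $\Zh[[x,y,z]]/(2-\Delta)$ for which $[2](x)=[2](y)=[2](z)=0$.
\end{prop}

\begin{proof}
Let $G$ be the law over $S=\Zh[[v_1,v_2,x,y,z]]$ obtained from the universal 2-typical law by setting $v_3=1$ and $v_i=0$ for $i>3$. With $v_0=2$, it satisfies
$$[2](T)\equiv v_iT^{2^i}\mod(v_0,\dots,v_{i-1},T^{2^i+1});$$
see \cite[A2.2]{Ra}. Put $w=x+_Gy$. Repeated division with remainder gives $c_i\in S$ and $q\in S[[T]]$ with
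$$[2](T)=T\Bigl(c_1+(T-x)\bigl(c_2+(T-y)\bigl(c_3+(T-w)(c_4+(T-z)q(T))\bigr)\bigr)\Bigr).$$
Modulo $(x,y,z)$, $c_i$ is the coefficient of $T^i$ in $[2](T)$. Thus $c_1,c_2,c_4,x,y,z$ generate the maximal ideal of the 6-dimensional regular local ring $S$. So $D=S/(c_1,c_2,c_4)$ is a complete regular local ring of dimension 3, in particular a domain, with maximal ideal $\mm=(x,y,z)$ and residue field $\Z/2$.

In $D$, the elements $x$ and $y$ are roots of $[2](T)$, and hence so is $w$. This says that $c_3w(w-x)(w-y)=0$. Since $w\equiv x+y$ mod $\mm^2$, we get $c_3=0$, and so $z$ is a root too. The eight formal sums of subsets of $\{x,y,z\}$ are then roots, and they are distinct mod $\mm^2$. As $[2](T)\equiv T^8+\cdots$ mod $\mm$, the series $[2](T)$ is a unit times the product of $T-p$ over these eight roots $p$.

Write $\sim$ for equality up to a unit. For roots $p,p'$ we have $p+_Gp'=p-_Gp'\sim p-p'$. In particular $w\sim x-y$, $w-x\sim y$ and $w-y\sim x$. Comparing coefficients of $T$ gives
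\begin{equation}\label{two}
2\sim xy(x-y)z(z-x)(z-y)(z-w).
\end{equation}

Now we straighten the last factor. The element $x+y-w$ is divisible by $x$ and by $y$. It is also divisible by $x-y$, since $x-y$ divides both $w$ and 2. These three elements are nonassociate primes, so $x+y-w=c\,w(w-x)(w-y)$ for some $c\in D$. The coordinate change
$$\theta(T)=T+c\,T(T-x)(T-y)$$
fixes $0$, $x$ and $y$, sends $w$ to $x+y$, and satisfies $\theta(p)-\theta(p')\sim p-p'$ on $\mm$. So (\ref{two}) says that $2\sim\Delta(x,y,\theta(z))$. By Hensel's lemma every unit of $D$ is a seventh power, and thus $2=\Delta(\lambda x,\lambda y,\lambda\theta(z))$ for some unit $\lambda$.

The elements $\lambda x,\lambda y,\lambda\theta(z)$ generate $\mm$, and they are roots of the 2-series of the conjugate of $G$ by $\lambda\theta$. They define a surjection $\Zh[[x,y,z]]/(2-\Delta)\to D$ of 3-dimensional regular local rings, which must be an isomorphism.
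\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
Let $s=\deg g+n+3$, and suppose that the span is at least $2s-3$. By Quillen's theorem \cite{Qu}, the law over $MU^*$ is universal. So Propositions \ref{euler} and \ref{fgl} show that $\chi=(z-x)^M(z-y)^N$ is divisible by $2-\Delta$ in the torsion-free graded ring $R=\Zh[x,y,z]/(x^M,y^N,z^s)$. In $R[\frac12]$ the quotient is the finite sum
$$\frac\chi{2-\Delta}=\sum_{j\ge0}\frac{\Delta^j\chi}{2^{j+1}}.$$
Its terms have different degrees, so each lies in $R$. Thus $2^{n+1}$ divides $\Delta^n\chi$ in $R$. Multiply $\Delta^n\chi$ by the homogenization of $g/\delta^n$. The coefficient of $x^{M-1}y^{N-1}z^{s-1}$ in the product is $\la g\ra$, so $2^{n+1}$ divides $\la g\ra$, contrary to hypothesis.
\end{proof}

To prove Theorem \ref{bnd}, we have only to choose $g$. For example, if $M=16$, $N=8$ and $g=xyu^2v^3(u-v)$, then
$$\la g\ra=\tbinom{19}8\tbinom{11}8-\tbinom{18}6\tbinom{12}{10}\equiv2\mod4,$$
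and $n=1$ gives $\spn(P^{31}\times P^{15})\le32$.

In general we take $g=xy^\eta h$, where $\eta\in\{0,1\}$ and $h=\sum_Bh_Bu^Av^B$ is an integral form in $u$ and $v$, so that $A+B$ is constant. Let $\alpha(A)$ be the sum of the binary digits of $A$, and let
$$\beta(A)=\int_0^1u^A\,dx=\frac{A!^2}{(2A+1)!}.$$
Since $\nu(A!)=A-\alpha(A)$, we have $\nu(\beta(A))=-\alpha(A)$. For even $N$, the coefficient of $y^{N-1}$ in $y^\eta v^B(1-y)^N$ is
$$(-1)^{B+1+\eta}\binom{N+B}{2B+1+\eta}=-\frac{N\beta(B)}{2^\eta}\Bigl(1-\frac N{B+1}\Bigr)^{\eta}\prod_{j=1}^B\Bigl(1-\frac{N^2}{j^2}\Bigr).$$
The same formula applies to $x$, and so
\begin{equation}\label{sum}
\la g\ra=\frac{MN}{2^{1+\eta}}\sum_BT_B\,\varepsilon_B,
\end{equation}
where $T_B=h_B\beta(A)\beta(B)$ has valuation $\nu(h_B)-\alpha(A)-\alpha(B)$, and
$$\varepsilon_B=\Bigl(1-\frac M{A+1}\Bigr)\Bigl(1-\frac N{B+1}\Bigr)^{\eta}\prod_{j=1}^A\Bigl(1-\frac{M^2}{j^2}\Bigr)\prod_{j=1}^B\Bigl(1-\frac{N^2}{j^2}\Bigr).$$

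From now on $E=2^e$. In case (iii) we put $m=E-1-k$, so that
$$2\le m<E,\qquad r+t=2E+2e+3-m,\qquad U=28E-8m-2.$$
Since $2r\ge r+t$, we have $r\ge e+2$ in (i) and (ii), $r\ge e+3$ in (iv), and $r\ge e+4$ in (iii).

\begin{proof}[Proof of Theorem \ref{bnd}, apart from {\rm(iii)} with $t\ge e+2$]
Take $h=u^av^b(u-v)^c$ from the following table. In the third row, $K$ is the 2-power with $K<m\le2K$.
$$\begin{array}{l|c|ccc|c}
&\eta&a&b&c&n\\ \hline
\text{(i)}&1&E&E-1&E-1&E-1\\
\text{(ii)}&1&E&2E-1&E-1&E-1\\
\text{(iii)},\ t=e+1&1&2E-K&2E-K-1&2E-K-1&2E-m\\
\text{(iv)},\ k=E-2&1&2E+1&2E-2&2E-2&2E-2\\
\text{(iv)},\ k=E-1&0&2E&2E-1&2E-1&2E-1
\end{array}$$
Here $\deg g=2(a+b+c)+1+\eta$. In each row $n\le\min(a,b,c)$ and $2(\deg g+n+1)\le U$. So it suffices to show that $\nu\la g\ra=n$.

The terms of (\ref{sum}) have $A=a+c-i$, $B=b+i$ and $h_B=\pm\binom ci$, for $0\le i\le c$. In each row $A+1<2^r$, $B+\eta<2^{t+1}$ and $b+\eta<2^t$. Hence every $\varepsilon_B$ is a 2-adic integer, and $\varepsilon_b$ is odd. The term $i=0$ therefore contributes to $\la g\ra$ with valuation
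$$r+t-1-\eta-\alpha(a+c)-\alpha(b)=n.$$
We check that the terms with $i>0$ have larger valuation.

In the first, second and last rows, $a+c$ and $b$ are each one less than a 2-power, and $B\le2b$. So $\alpha(A)<\alpha(a+c)$ and $\alpha(B)\le\alpha(b)$.

In the third row, $\alpha(a+c)+\alpha(b)=2e+1$. If $i<K$, then $\alpha(A),\alpha(B)\le e$. If $i=K$, then $\alpha(A)+\alpha(B)=2e+1$, and $\varepsilon_B$ has the even factor $1-N/(2E)$. If $i>K$, then $\alpha(A),\alpha(B)\le e+1$, and $\varepsilon_B$ has the factor $1-N^2/(2E)^2$, a multiple of 8.

In the fourth row, $\alpha(a+c)+\alpha(b)=2e+2$. If $i=1$, then $\alpha(A)+\alpha(B)=2e+2$ and $h_B$ is even. If $i>1$ is a 2-power, then $\alpha(A)=e+1$ and $\alpha(B)\le e$. Otherwise $\alpha(A)\le e$ and $\alpha(B)\le e+1$.
\end{proof}

In the remaining case, which is the one affected by the gap in \cite{D}, the terms of least valuation can cancel. We handle this by summing the $T_B$ in closed form. Selberg's integral \cite{FW} in two variables states that, for $a,b,\gamma>0$,
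\begin{multline*}
\int_0^1\!\!\int_0^1(pq)^{a-1}\bigl((1-p)(1-q)\bigr)^{b-1}|p-q|^{2\gamma}\,dp\,dq\\
=\frac{\Gamma(a)\Gamma(a+\gamma)\Gamma(b)\Gamma(b+\gamma)\Gamma(1+2\gamma)}{\Gamma(a+b+\gamma)\Gamma(a+b+2\gamma)\Gamma(1+\gamma)}.
\end{multline*}

\begin{prop}\label{sel}
For integers $b\ge0$ and $\gamma\ge1$, the form $h(b,\gamma)=u(uv)^b(u-v)^{2\gamma-1}$ has
$$\nu\Bigl(\sum T_B\Bigr)=-1-\alpha(b)-\alpha(b+\gamma).$$
\end{prop}

\begin{proof}
The sum is the integral of $h(b,\gamma)$ over the unit square. By symmetry, this is half the integral of $(uv)^b(u-v)^{2\gamma}$. Substituting $p=4u$ and $q=4v$, we find that it equals
$$\frac1{2^{4b+4\gamma+3}}\cdot\frac{b!\,(b+\gamma)!\,(2\gamma)!\;\Gamma(\frac12)\,\Gamma(\gamma+\frac12)}{\gamma!\;\Gamma(b+\gamma+\frac32)\,\Gamma(b+2\gamma+\frac32)}.$$
Now use $\nu(j!)=j-\alpha(j)$ and $\nu(\Gamma(j+\frac12)/\sqrt\pi)=-j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bnd}{\rm(iii)} for $t\ge e+2$]
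All forms used below have $A,B\le4E-2$. Thus $A'=4E-1-A$ and $B'=4E-1-B$ are positive, and
$$\nu(T_B)=\nu(h_B)+\alpha(A')+\alpha(B')-2e-4.$$
Since $r\ge e+4$ and $t\ge e+2$, each $\varepsilon_B$ is 1 mod 4, except that $\varepsilon_{2E-1}$ is 3 mod 4 when $\eta=1$ and $t=e+2$. So if $\nu(T_B)\ge d$ for all $B$, then
\begin{equation}\label{mod4}
\sum T_B\varepsilon_B\equiv\sum T_B+\begin{cases}2T_{2E-1}&\eta=1,\ t=e+2\\0&\text{otherwise}\end{cases}\mod2^{d+2}.
\end{equation}
Suppose first that the case is not exceptional, so that $m\ge6$, or $m=5$ and $t>e+2$. Let $K$ now be the 2-power with $K\le m<2K$. Then $4\le K\le E/2$.

(a) If $m\ge K+2$, take $\eta=1$ and $h=h(2E-1-K,\,E-K/2)$. Then $\nu(\sum T_B)=-2e$. Since $A'+B'=2E+3K$ has three nonzero binary digits, (\ref{mod4}) applies with $d=-2e-1$. Moreover $h_{2E-1}=\pm\binom{2E-1-K}K$ is even, so $2T_{2E-1}$ may be ignored. Hence $n=\nu\la g\ra$ equals $2E+1-m$, and $\delta^n$ divides $g$. Theorem \ref{crit} gives the bound $28E-12K-2m$, which is at most $U$ since $m<2K$.

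(b) If $m=K$ or $K+1$, and $(m,t)\ne(8,e+2)$, write $K=4J$ and take $h=h(2E-1-3J,\,E-J)$. Let $\eta=1$ if $m=5$ or 8, in which case $t>e+2$, and let $\eta=0$ otherwise. Again $\nu(\sum T_B)=-2e$. Now $A'+B'=2E+8J$, so $\alpha(A')+\alpha(B')\ge3$ unless $A$ or $B$ is $2E-1$. The coefficients of those two terms, $\pm\binom{2E-1-2J}{3J-1}$ and $\pm\binom{2E-1-2J}{3J}$, are even. So (\ref{mod4}) applies with $d=-2e-1$, and $n=\nu\la g\ra$ equals $2E+2-\eta-m$. Since $m\ge3J+3-\eta$, $\delta^n$ divides $g$. The resulting bound is $28E-32J-2m\le U$.

(c) If $m=8$ and $t=e+2$, take $\eta=1$ and $h=(u^3-v^3)\delta^{2E-6}$. This form is antisymmetric, so $\sum T_B=0$. Here $E\ge16$ and $A'+B'=2E+13$, so $\nu(T_B)\ge-2e$. Equality holds for $B=2E-1$, because $\binom{2E-6}5+\binom{2E-6}2$ is odd. By (\ref{mod4}), $\nu\la g\ra=2E-6$, and the bound is $28E-66=U$.

Finally we treat the exceptional cases, always with $\eta=1$. For $m=4$ or 5, the calculation in (a) is valid with $K=2$, and gives $U+2$ and $U+8$ respectively. For $m=2$ or 3, take $h=u^{2E}v^{2E-1}(u-v)^{2E-3}$. Then $A'+B'=2E+2$ and $A'<2E$, so $T_{2E-1}$ is the only term of least valuation, $-2e-2$. Thus $\nu\la g\ra=2E-1-m$, and the bounds are again $U+2$ and $U+8$. If $m=3$ and $t>e+2$, take instead $h=h(2E-3,E)$. Then $\nu(\sum T_B)=-2e-1$, and (\ref{mod4}) with $d=-2e-2$ gives $\nu\la g\ra=2E-3$ and the bound $U+2$.
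\end{proof}

\section{Numerical results}\label{nums}

With $n=0$ and $g=x^{2^r-1}y^{2^t-1}$, Theorem \ref{crit} reduces to the Stiefel--Whitney bound $2^{r+1}+2^{t+1}-2$. That bound and the $K$-theoretic bounds of \cite{Suz} and \cite{Kob} grow exponentially with $r$, while $U$ and the lower bound (\ref{low}) grow linearly with $r+t$. A detailed comparison is made in \cite[\S3]{D}.

We next show that the exceptions in Theorem \ref{bnd} cannot all be removed by the obstruction used in \cite{D}. The facts quoted for this purpose play no part in Section \ref{pfs}.

Let $Q$ be the threefold tensor power of the reduced $BP\la3\ra$-homology of $P^\infty$ over $\Z_{(2)}[v_1,v_2,v_3]$. It is generated by classes $[i,j,l]$ of degree $2(i+j+l)-3$. Such a class is zero if an entry is nonpositive, and is killed by 2 if an entry is 1. Let $x,y,z$ act by lowering the three entries by 1. Let $\mu_1,\dots,\mu_6$ be the monomials in $x,y,z$ whose exponents are the permutations of $(1,2,4)$, and let $\sigma_1,\sigma_2$ be their first two elementary symmetric functions. Put $F_p=(2,v_1,v_2,v_3)^pQ$. By \cite[2.4, 2.5]{D}, the classes $v_3^p[i,j,l]$ span $F_p/F_{p+1}$, and the operator $2-v_3\sigma_1$ raises filtration by 2.

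When $r+t=13$, the bound $U=94$ in \cite{D} rests on the nonvanishing of
$$\Omega=\sum_{i,j}(-1)^{i+j}\tbinom Mi\tbinom Nj[i,j,49-i-j]\in Q;$$
see \cite[(2.7)]{D}.

\begin{prop}\label{zero}
If $r+t=13$ and $4\le t\le r$, then $\Omega=0$.
\end{prop}

\begin{proof}
In this degree the filtration is finite, and so $F_7=0$. Write $2=v_3\sigma_1+\rho$, where $\rho$ raises filtration by 2, and note that $\sigma_1^4\equiv\sum\mu_a^4+2\sigma_2^2$ mod 4. It follows that, as operators in this degree,
\begin{equation}\label{ops}
2^5=2v_3^4\sum\mu_a^4+v_3^6(\sigma_1\sigma_2)^2,\qquad2^6=v_3^6(\sigma_1^3)^2,\qquad2^7=0.
\end{equation}
The coefficients of $v_3^6$ matter only mod 2, where squaring doubles exponents and
$$\sigma_1^3\equiv\sum_{a,b}\mu_a^2\mu_b,\qquad\sigma_1\sigma_2\equiv\sum_{a\ne b}\mu_a^2\mu_b+\sum_{a<b<c}\mu_a\mu_b\mu_c.$$

The coefficient of $[i,j,49-i-j]$ in $\Omega$ has valuation at least $13-\nu(i)-\nu(j)$, with equality if $i,j\le16$. Up to interchanging $i$ and $j$, we need therefore consider only
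\begin{gather*}
2^4[32,16,1],\quad2^5[32,8,9],\quad2^6[32,12,5],\quad2^6[32,4,13],\\
2^6[24,16,9],\quad2^6[16,8,25],\quad2^5[16,16,17].
\end{gather*}
The first is zero. Each $\mu_a^4$ takes $[32,8,9]$ and $[16,16,17]$ to zero or to a class with last entry 1, so the first summand of $2^5$ in (\ref{ops}) may be dropped. A product of six $\mu$'s has degree at least 18 in $y$ and $z$, so the other terms with $i=32$ are zero as well.

No $\mu_a^2\mu_b$ divides $x^{11}y^7z^4$, so $2^6[24,16,9]=0$. The only one dividing $x^7y^3z^{12}$ is $(x^2yz^4)^3$, so
$$2^6[16,8,25]=v_3^6[4,2,1],\qquad2^6[8,16,25]=v_3^6[2,4,1].$$
These are the two terms considered in \cite{D}.

For the last term we need the monomials of $\sigma_1\sigma_2$ dividing $x^7y^7z^8$. No $\mu_a^2\mu_b$ does so. Among the products $\mu_a\mu_b\mu_c$, the monomial $x^7y^7z^7$ occurs twice, while $x^6y^7z^8$ and $x^7y^6z^8$ occur once each. Hence
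$$2^5[16,16,17]=v_3^6[4,2,1]+v_3^6[2,4,1],$$
which cancels the previous two terms.
\end{proof}

Table \ref{tab1} lists case (iii) for $e=2$ and 3. The column $U$ is the bound stated in \cite{D}, and the last three columns are the bounds proved here. Exceptional cases are starred.

\medskip
\noindent\begin{minipage}{\textwidth}
\begin{tab}\label{tab1}Upper bounds for $\spn(P^{2M-1}\times P^{2N-1})$ in case {\rm(iii)}
$$\begin{array}{ccc|c|lll}
e&k&r+t&U&t=e+1&t=e+2&t>e+2\\ \hline
2&0&12&86&86&94^*&88^*\\
2&1&13&94&94&96^*&96^*\\
3&0&18&166&166&166&166\\
3&1&19&174&174&174&174\\
3&2&20&182&182&190^*&182\\
3&3&21&190&190&192^*&192^*\\
3&4&22&198&198&206^*&200^*\\
3&5&23&206&206&208^*&208^*
\end{array}$$
\end{tab}
\end{minipage}

\end{document}
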